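# Echoes Identify the Total Treatment Effect: Nonparametric Causal Message Passing on Unknown Reciprocal Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** When units interact through an unobserved network, comparing treated and control units does not reveal the effect of treating everyone. Causal message passing estimates this total treatment effect by varying the treated fraction over time and fitting a parametric, time-invariant law of motion. We show that these devices are unnecessary when influence is mutual. In a Gaussian network whose weights are correlated across the two directions of each link, a unit's message returns to it two periods later. Under explicit relevance and sign conditions, this echo identifies the message function nonparametrically and separately in every period. One Bernoulli experiment suffices, even if its treatment probability never changes. We construct an estimator of the total treatment effect that is asymptotically normal at the optimal rate $N^{-1/2}$, together with confidence intervals of asymptotically exact coverage. When the two directions of a link are independent, we prove that no consistent estimator exists. The proofs rest on showing that the interacting panel is contiguous to an independent sample.

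## 1. Introduction

Experiments are usually run to decide whether a treatment should be given to everyone. If one unit's treatment affects others, the relevant quantity is the total treatment effect (TTE): the difference in mean outcomes between universal treatment and universal control. A comparison of the two arms of a unit-randomized experiment measures only the direct effect (Sävje et al. 2021). Most corrections require the interaction network, which is often unavailable.

Shirani and Bayati (2024) proposed causal message passing for this situation. In every period each unit sends a message, which is an unknown function of its outcome, treatment and covariates. An unknown random matrix mixes the messages into the next outcomes. For large populations, the outcome distribution follows a deterministic recursion called state evolution.

Their model allows nonlinear message functions that change from period to period. Their consistency theorem, however, requires a time-invariant function that is affine in the outcome, and two different treatment probabilities. Their confidence intervals are heuristic. Two questions therefore remain. Can the TTE be recovered in the nonlinear, time-varying model? Can its uncertainty be quantified?

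The difficulty is that state evolution appears to supply a few numbers per period, whereas each period has its own unknown function. We show that this obstruction is real when the influence of $i$ on $j$ is independent of the influence of $j$ on $i$, as the original model assumes. Friendship and physical contact, however, are mutual. On such networks a unit's message moves its neighbors, and their response comes back to that unit. This is the Onsager reaction of Thouless et al. (1977). It turns each of the $N$ units into an observation of the message function.

We prove four results.

1. The panel of $N$ interacting units is mutually contiguous to $N$ independent draws from state evolution, and its sample averages are asymptotically normal (Theorem 1).
2. With reciprocity, the message functions and the whole TTE trajectory are nonparametrically identified. Neither stationarity nor variation in the treated fraction is needed (Theorem 2).
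3. An explicit estimator attains the optimal rate $N^{-1/2}$ and comes with valid confidence intervals. The number of periods does not grow with $N$ (Theorem 3).
4. Without reciprocity, consistent estimation is impossible (Theorem 4).

### An Example: Three Differences in Means

Suppose the network is undirected and a unit with outcome $y$ and treatment $w$ sends the message $a+by+cw$. Suppose also that treatment raises the unit's own next outcome by $\lambda$. Compare treated and control units one, two and three periods after an assignment. In the normalization of §3, the three differences converge to
$$\lambda,\qquad bc,\qquad \lambda b^2 .$$
The second is the echo of the change that treatment makes to the message. The third is the echo of the direct effect. If $b>0$ and $\lambda\ne0$, these three numbers give the peer effect $b$ and the spillover $c$, although no link has been observed. The rest of the paper extends this observation to unknown functions that change over time.

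## 2. Other Related Literature

**Causal message passing.** Bayati et al. (2024) fit richer moment recursions. Shirani et al. (2025) add unit-level dynamics and cross-validation. Their consistency theorem assumes functions affine in the outcome and consistent estimates of the state evolution maps, which they obtain by pooling over time. Shirani and Bayati (2025) identify strong time trends as a limit of methods based on aggregate evolution. Our estimator uses variation across units within each period.

**Other methods for unknown networks.** Yu et al. (2022) estimate the TTE under additive effects with a known baseline. Cortez et al. (2022) use low-degree polynomial outcomes and several treatment levels. We assume neither form, and use one treatment level.

**Social interactions.** The idea that feedback leaves a trace in reduced-form coefficients and variances is established for linear models. Graham (2008) uses variance contrasts. Lewbel et al. (2023) use reduced-form coefficients when links are unobserved. De Paula et al. (2025) recover the links from panel data. Our setting is nonlinear and has one large network observed for a fixed number of periods.

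**Mean-field dynamics.** State evolution with a reaction term is known (Eissfeller and Opper 1994, Bayati and Montanari 2011, Gueddari et al. 2025). Reeves (2025) couples such iterations to their limits with dimension-free error. Our Gaussian conditioning follows Bolthausen (2014) and Bayati and Montanari (2011). Deriving fluctuations from a likelihood ratio against independent particles goes back to Sznitman (1984) and Shiga and Tanaka (1985). Our regression analysis adapts the series method of Newey (1997). The new step is to use the reaction term as a source of nonparametric identification.

## 3. Problem Formulation and Main Results

### 3.1. Potential Outcome Specification

There are $N$ units. Unit $i$ has an observed covariate $X^i$ in a finite set, outcomes $Y^i_t$, and binary treatments $W_t^i$. Treatment $W_t^i$ is applied between times $t$ and $t+1$. The treatments are independent across units and periods, with $\mathbb P(W_t^i=1)=\pi_t$.

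We seek effects up to a fixed time $T$ and observe two further periods. For $0\le t\le T+1$,
$$Y_{t+1}=A_t\,g_t(Y_t,W_t,X)+\lambda_tW_t+\sigma_t\varepsilon_{t+1}, \tag{1}$$
where $g_t$ acts coordinatewise. We write
$$S_t=(Y_t,W_t,X),\qquad u_t=g_t(S_t),\qquad Z_{t+1}=Y_{t+1}-\lambda_tW_t .$$
The messages $u_t$ and the matrices $A_t$ are unobserved. The parameters $g_t,\lambda_t,\sigma_t$ and the $\mu_t$ below are unknown, and no relation is imposed between periods.

**Assumption 1 (Network).** $A_t=\mu_t\mathbf 1\mathbf 1^\top/N+G$, where $G$ is a centered Gaussian matrix with
$$N\,\mathbb E[G_{ij}G_{kl}]=1\{i=k,\,j=l\}+\eta\,1\{i=l,\,j=k\},\qquad \eta\in[-1,1].$$

We call $\eta$ the reciprocity. An undirected network has $\eta=1$, and independent weights give $\eta=0$. The variance $1/N$ is a normalization, since any scale factor can be absorbed into $g_t$.

**Assumption 2 (Regularity).** For known constants $R$ and $L$:

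1. Each $g_t(\cdot,w,x)$ has an $L$-Lipschitz derivative and is affine on $(-\infty,-R]$ and on $[R,\infty)$.
2. The pairs $(Y_0^i,X^i)$ are i.i.d. with $|Y^i_0|\le R$. Their density $p_0(y,x)$ is positive on $[-R,R]$ and has an $L$-Lipschitz derivative in $y$.
3. Each $\sigma_t$ is positive, and the $\varepsilon_t$ are independent standard Gaussian vectors. The network, initial data, treatments and noise are mutually independent.

Equation (1) follows the direct-effect specification of Shirani and Bayati (2024). Besides allowing $\eta\neq0$, we keep only the mean of their time-dependent matrix and let the noise level vary with time instead.

### 3.2. Causal Estimands

Let $Y_t(w)$ solve (1) when every treatment equals $w$. The estimand is
$$\tau_t=\lim_{N\to\infty}\frac1N\sum_{i=1}^N\big(Y^i_t(1)-Y^i_t(0)\big),\qquad 1\le t\le T .$$
By Theorem 1, this limit exists in probability, and the finite-population effect differs from it by $O_P(N^{-1/2})$.

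### 3.3. State Evolution of the Experiment

State evolution describes one unit. Draw $(Y_0,X,W)$ as above and define recursively
$$Z_{t+1}=\mu_tm_t+\Gamma_{t+1}+\sum_{s<t}D_{ts}u_s,\qquad m_t=\mathbb Eu_t,\qquad D_{ts}=\eta\,\mathbb E\frac{\partial u_t}{\partial\Gamma_{s+1}} . \tag{2}$$
The derivative holds all deterministic coefficients fixed. The process $\Gamma$ is centered Gaussian, independent of $(Y_0,X,W)$, with
$$K_{st}:=\mathbb E[\Gamma_{s+1}\Gamma_{t+1}]=\mathbb E[u_su_t]+\sigma_t^2\,1\{s=t\}. \tag{3}$$
Let $P$ be the resulting law of one unit's trajectory. Put $b_t=\mathbb E[\partial_yg_t(S_t)]$.

**Assumption 3 (Relevance).** The reciprocity $\eta$ is known and nonzero, and $T\ge5$. For every $t$ we have $0<\pi_t<1$, $\lambda_t\ne0$, $m_t>0$ and $b_t>0$. Finally,
$$\operatorname{Cov}(u_0,u_2)/m_2\ \ne\ \operatorname{Cov}(u_0,u_4)/m_4 . \tag{4}$$

If $b_t=0$, neighbors do not respond on average and there is no echo. The condition $\lambda_t\neq0$ makes the last treatment an instrument for the current outcome. Condition (4) is a rank condition. We illustrate it in §5, where we also show that a sign restriction is unavoidable.

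Define the **echo function**
$$e_t=\eta\,b_{t+1}(g_t-m_t).$$
Write $s\equiv t$ when $s$ and $t$ have the same parity. We show in §B.4 that
$$Z_{t+2}-\mathbb EZ_{t+2}=\Gamma_{t+2}+\sum_{s\le t,\ s\equiv t}\delta_{ts}\,e_s(S_s),\qquad \delta_{ts}=\frac{D_{t+1,s}}{\eta b_{s+1}},\qquad\delta_{tt}=1. \tag{5}$$

### 3.4. Causal Effects Estimation

Equation (5) yields $e_t$ by regression. It remains to find the location and scale of $g_t$.

Let $\xi_t$ be the residual of $\Gamma_t$ after linear regression on the earlier $\Gamma_r$ with $r\equiv t$. Put
$$B_t=\frac{\mathbb E[e_t(S_t)\xi_t]}{\mathbb E\xi_t^2},\qquad C_{st}=\mathbb E[e_s(S_s)e_t(S_t)].$$
We will prove the identities
$$b_tb_{t+1}=\frac{B_t}{\eta},\qquad m_{t-1}m_t=K_{t-1,t}-\frac{C_{t-1,t}}{\eta B_t}\qquad(1\le t<T), \tag{6}$$
$$K_{0t}=\frac{m_t}{m_0}\cdot m_0^2+\frac{C_{0t}}{\eta^2}\,\frac{b_1}{b_{t+1}}\cdot b_1^{-2}\qquad(t=2,4). \tag{7}$$
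Equations (6) determine the ratios $m_t/m_0$ and $b_1/b_{t+1}$ for even $t$. Then (7) is a linear system for $(m_0^2,b_1^{-2})$. Taking positive roots and returning to (6) gives $m_0,\dots,m_{T-1}$ and $b_1,\dots,b_T$. Finally,
$$\begin{gathered}g_t=m_t+\frac{e_t}{\eta b_{t+1}},\qquad \sigma_t^2=K_{tt}-m_t^2-\frac{C_{tt}}{\eta^2b_{t+1}^2},\\ \mu_t=\frac1{m_t}\Big(\mathbb EZ_{t+1}-\eta\sum_{s<t,\ s\equiv t-1}\delta_{t-1,s}\,b_{s+1}m_s\Big).\end{gathered} \tag{8}$$

Divide $[-R,R]$ into $J=\lceil N^{1/3}\rceil$ equal cells and add the two outer half-lines. Let $\mathcal S$ be the space of functions of $(y,w,x)$ that are affine in $y$ on each piece.

**Algorithm 1** (uses the data through time $T+1$).

1. *Direct effects.* Let $\hat\lambda_t$ be the difference in mean $Y_{t+1}$ between units with $W_t=1$ and $W_t=0$. Set $\hat Z_{t+1}=Y_{t+1}-\hat\lambda_tW_t$. Let $\hat\Gamma_1=\hat\xi_1$ be $\hat Z_1$ minus its sample mean.
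2. *Echoes.* For $t=0,\dots,T-1$, regress $\hat Z_{t+2}$ by least squares across units on:
   - $\hat\Gamma_r$ for $1\le r\le t$ with $r\equiv t$;
   - $\hat e_s(S_s)$ for $s\le t-2$ with $s\equiv t$;
   - the functions in $\mathcal S$, evaluated at $S_t$.

   Let $\hat e_t$ be the fitted function of $S_t$ minus its sample mean. Let $\hat\delta_{ts}$ be the coefficient of $\hat e_s$, and $\hat\xi_{t+2}$ the residual. Define $\hat\Gamma_{t+2}$ by the sample version of (5).
3. *Parameters.* Solve (6)–(8) with sample moments. Estimate $p_0$ by the projection density estimator on the piecewise affine functions on $[-R,R]$.
4. *TTE.* Run state evolution at the fitted parameters, once with all treatments equal to $1$ and once with all equal to $0$. Use its derivative-free form in Lemma 1(b). Return the difference $\hat\tau_t$ of the mean outcomes.

If a step is undefined, return zero. This happens with probability tending to zero.

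### 3.5. Confidence Intervals

Run Steps 1–3 with $T+1$ in place of $T$. This uses the last observed period and estimates the parameters of periods $0,\dots,T$. Project the fitted functions onto the class in Assumption 2, in the norm of §B.1. Call the resulting model $\tilde\vartheta$, and its TTE $\tilde\tau_t$.

Simulate the experiment from $\tilde\vartheta$ with $N$ units and a new network, and apply Algorithm 1 to obtain $\hat\tau_t^*$. Let $\hat c$ be the $1-\alpha$ quantile of $|\hat\tau^*_t-\tilde\tau_t|$ over such simulations. The interval is $\hat\tau_t\pm\hat c$.

We simulate whole networks because the limiting variance differs from that of independent units. For example, $N$ times the variance of the sample mean of $Z_1$ tends to $K_{00}+\mu_0^2\operatorname{Var}(u_0)+\eta m_0^2$. For independent units it would be $K_{00}$.

## 4. Technical Results and Proofs Overview

Let $Q_N$ be the law of the observed panel, including the randomness of the network.

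### 4.1. Main Results

**Theorem 1 (Reduction to independent units).** Under Assumptions 1–2, for any $\eta\in[-1,1]$ and $\pi_t\in[0,1]$, the laws $Q_N$ and $P^{\otimes N}$ are mutually contiguous. For every $\psi\in L^2(P)$,
$$N^{-1/2}\sum_{i=1}^N\big(\psi(X^i,W^i,Y^i)-\mathbb E_P\psi\big)$$
converges under $Q_N$ to a centered normal law.

**Theorem 2 (Identification).** Among models satisfying Assumptions 1–3, the law $P$ through time $T+1$ determines $p_0$ and $(g_t,\lambda_t,\mu_t,\sigma_t)$ for all $t<T$, with $g_0$ restricted to $[-R,R]$. In particular, it determines $\tau_1,\dots,\tau_T$.

**Theorem 3 (Estimation and inference).** Under Assumptions 1–3, for each $t\le T$ there is $v_t\in(0,\infty)$ such that, under $Q_N$,
$$\sqrt N(\hat\tau_t-\tau_t)\Rightarrow\mathcal N(0,v_t).$$
The interval of §3.5 has length $O_P(N^{-1/2})$ and coverage tending to $1-\alpha$. No estimator has error $o_P(N^{-1/2})$ uniformly over a neighborhood of the model.

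### 4.2. Necessity of Reciprocity

**Theorem 4.** Let Assumptions 1–2 hold with $\eta=0$ and $0<\pi_0,\pi_1<1$. Suppose that $\mu_1\ne0$ and
$$\mathbb E\,g_0(Y_0,1,X)^2\ne\mathbb E\,g_0(Y_0,0,X)^2 .$$
Then there is an arbitrarily close model with the same $P$ and a different $\tau_2$. It satisfies Assumptions 1–2 with $L+1$ in place of $L$. No estimator based on the panel is consistent for $\tau_2$ under both models.

### 4.3. Overview of the Proofs

Given the past, each cross-section of the panel is exactly Gaussian. Its parameters are smooth functions of finitely many sample moments. Its log-likelihood ratio against independent units therefore converges to a quadratic form, which gives Theorem 1.

For Theorem 2, the obstacle is that $\Gamma_{t+2}$ is correlated with $Y_t$, so autocorrelation could be mistaken for an echo. The treatment $W_{t-1}$ separates the two. It shifts $Y_t$, and because echoes take an even number of periods, it has no other route to $Z_{t+2}$.

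For Theorem 3, we analyze the estimator on an independent sample and transfer the expansion by contiguity.

## 5. An Illustration

Take $g_t=a+by+cw$ for all $t$, with no covariates. From (2),
$$D_{10}=D_{32}=\eta b,\qquad D_{30}=\eta^2b^3 .$$
Hence
$$\operatorname{Cov}(u_0,u_2)=\eta b^2\operatorname{Var}(u_0),\qquad \operatorname{Cov}(u_0,u_4)=2\eta^2b^4\operatorname{Var}(u_0).$$
Condition (4) becomes $m_4\ne2\eta b^2m_2$. This and the sign conditions hold when $a>0$, $c\ge0$ and $b>0$ is small. All these conditions are open, so they persist under small nonlinear and time-varying perturbations.

To see why a sign restriction is needed, take any model with all $m_t\ne0$ and replace every $g_t$ by $2m_t-g_t$. This reverses the centered messages and all the $D_{ts}$, so the echoes and the covariances (3) are unchanged. Adjusting $\mu_t$ for $t\ge1$ restores the means. The law $P$ is then the same, but the indirect effect $\tau_1-\lambda_0$ has changed sign.

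## 6. Conclusion

On a reciprocal network, a single unit-randomized experiment determines the total treatment effect even when the dynamics are nonlinear and differ in every period. The effect can be estimated at the parametric rate with valid confidence intervals. Without reciprocity this is impossible.

The results are asymptotic and concern dense Gaussian networks. They assume known reciprocity, initial outcomes independent of the network, and no unobserved differences between units' message functions. The variance can be large when the echo is weak. Sparse networks and finite-sample performance remain to be studied.

---

# Supplementary Appendices

## A. Further Extension: Units with Their Own Dynamics

Persistence in a unit's own outcome could imitate an echo. Identification survives such persistence if treatment spreads only through outcomes. Consider, without covariates,
$$Y_{t+1}=h_t(Y_t,W_t)+A_t\,g_t(Y_t)+\sigma_t\varepsilon_{t+1},$$
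where $h_t$ is unknown and Lipschitz. It can represent autocorrelation, outcome-dependent direct effects and arbitrary common shocks.

The proof of Theorem 1 uses only that $u_t$ is a Lipschitz function of the unit's own $(Y_0,W,Z_1,\dots,Z_t)$. So Theorem 1 and (2)–(3) hold with $Z_{t+1}=Y_{t+1}-h_t(Y_t,W_t)$.

**Proposition 1.** Suppose the $\mu_t$ are known. In Assumption 3, replace $\lambda_t\ne0$ by $P\{h_t(Y_t,1)\ne h_t(Y_t,0)\}>0$. Then $P$ through time $T+1$ determines $\tau_1,\dots,\tau_T$.

*Proof.* Suppose $\Gamma_1,\dots,\Gamma_t$ and $e_0,\dots,e_{t-2}$ are known functions of the unit's data. By (2),
$$\mathbb E[Y_{t+1}\mid Y_0,\dots,Y_t,W]=\phi(Y_t,W_t)+e_{t-1}(Y_{t-1})+\sum_{s\le t-2}d_se_s(Y_s)+\sum_{r=1}^tc_r\Gamma_r ,$$
where $\phi-h_t$ is constant and terms with negative indices are absent.

The outcomes have a positive joint density given $W$. With the outcomes held fixed, $W_{r-1}$ enters the right side only through the term $-h_{r-1}$ in $\Gamma_r$. Switching it therefore determines $c_r$. The remaining terms depend on separate variables, and the $e_s$ are centered and nonconstant. This determines $\phi$, $e_{t-1}$ and the $d_s$, and hence $\Gamma_{t+1}$.

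By induction we obtain all the echoes. Equations (6)–(7) hold with $B_t=\mathbb Ee_t'(Y_t)$, as in §B.4. They give $m_t$, $b_t$, $g_t$, $\sigma_t$ and $D_{ts}$. Since $\mu_t$ is known, taking expectations in (2) gives the constant in $h_t$. ∎

## B. Detailed Proofs of Technical Results

### B.1. Notations and Preliminaries

For vectors in $\mathbb R^N$, write $\langle a,b\rangle=a^\top b/N$.

Let $\mathcal H$ be the Hilbert space of functions of $(y,w,x)$ that are square integrable on $[-R,R]$ and affine on each outer half-line, with
$$\|\chi\|^2=\sum_{w,x}\int\chi^2e^{-y^2}\,dy .$$
The outer parts are finite-dimensional. So any positive continuous weight with a Gaussian upper bound gives an equivalent norm. Functions belonging to time $0$ are restricted to $[-R,R]$.

A *model* is a list $\vartheta=(p_0,(g_t,\lambda_t,\mu_t,\sigma_t)_t)$, with the product norm. To justify the simulation in §3.5, **we allow the model to depend on $N$** in §§B.3 and B.5. It must satisfy Assumptions 1–2 and converge to a fixed limit model satisfying the hypotheses of the theorem at hand. By Arzelà–Ascoli, its functions and their first derivatives then converge uniformly on $[-R,R]$.

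Let $p_N$ be the density of $P$, and let $y$ denote a unit's whole outcome trajectory. By Lemma 1(b) below, $p_N$ is the initial density times a product of Gaussian densities whose means grow at most linearly in the earlier outcomes. Thus $|y|$ is at most a constant times one plus the norm of the standardized residuals. It follows that
$$p_N\le Ce^{-c|y|^2}, \tag{9}$$
and $p_N$ converges uniformly to its limit $p$.

For functions of a trajectory, write $H_N\rightsquigarrow H$ if $H_N\sqrt{p_N}\to H\sqrt p$ in $L^2$. This implies convergence of covariances and uniform integrability of $H_N^2$, so the Lindeberg central limit theorem applies. It holds for any pointwise convergent sequence with a common polynomial bound.

### B.2. Conditioning Technique

Let $F_t=(1,u_0,\dots,u_t,Z_1,\dots,Z_t)$. In the panel this is a matrix with $N$ rows, and we put $\hat M_t=F_t^\top F_t/N$. Under $P$ it is a vector, and we put $M_t=\mathbb E F_tF_t^\top$. "The past" means $(Y_0,X,W,Z_1,\dots,Z_t)$.

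**Lemma 1.** There are functions $\theta_t,s_t,\Xi_t$ of a matrix $M$ and of $(\mu_r,\sigma_r)_{r\le t}$, smooth near every positive semidefinite $M$, with the following properties.

(a) Under $Q_N$, given the past,
$$Z_{t+1}\sim\mathcal N\big(F_t\theta_t(\hat M_t),\ s_t(\hat M_t)^2I+F_t\,\Xi_t(\hat M_t)F_t^\top/N\big).$$
The eigenvalues of this covariance lie in $[\sigma_t^2,\ \sigma_t^2+2\langle u_t,u_t\rangle]$.

(b) Under $P$, given the past, $Z_{t+1}\sim\mathcal N\big(\theta_t(M_t)^\top F_t,\ s_t(M_t)^2\big)$, with $s_t(M_t)\ge\sigma_t$.

*Proof.* (a) Put $V_{r+1}=Z_{r+1}-\mu_r\langle\mathbf 1,u_r\rangle\mathbf 1=Gu_r+\sigma_r\varepsilon_{r+1}$. Given $(Y_0,X,W)$, the joint density of these vectors is
$$\mathbb E_G\prod_r\varphi_{\sigma_r}(V_{r+1}-Gu_r),$$
where $\varphi_\sigma$ is the $\mathcal N(0,\sigma^2I)$ density. In this formula, $u_r$ is a function of the arguments $V_1,\dots,V_r$. Taking the ratio of successive densities shows that the conditional law of $V_{t+1}$ can be computed as if $u_0,\dots,u_t$ were deterministic. In that case the vectors are jointly Gaussian, with
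$$\operatorname{Cov}(V_{s+1},V_{r+1})=\big(\langle u_s,u_r\rangle+\sigma_r^21\{s=r\}\big)I+\eta\,u_ru_s^\top/N .$$

Let $U=[u_0|\cdots|u_{t-1}]$ and $V=[V_1|\cdots|V_t]$. Put
$$K^\circ=U^\top U/N,\qquad K=K^\circ+\operatorname{diag}(\sigma_r^2)_{r<t},\qquad k=U^\top u_t/N .$$
The covariance operator of $V$ is $\mathcal C(\Lambda)=\Lambda K+\eta U\Lambda^\top U/N$. It is positive definite because of the noise.

With $\Omega=\Lambda^\top U/N$, the equation $\mathcal C(\Lambda)=V$ is equivalent to
$$\Lambda=(V-\eta U\Omega)K^{-1},\qquad K\Omega+\eta\,\Omega^\top K^\circ=V^\top U/N . \tag{10}$$
The second equation has a unique solution. Indeed, a solution $\Omega$ of its homogeneous version gives $\Lambda=-\eta U\Omega K^{-1}$ with $\Lambda^\top U/N=\Omega$ and $\mathcal C(\Lambda)=0$, so $\Omega=0$. Every positive semidefinite matrix is a Gram matrix, so $\Omega$ is a smooth function of $\hat M_t$ near every such matrix.

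The conditional mean of $V_{t+1}$ is
$$\Lambda k+\eta\,U\Lambda^\top u_t/N . \tag{11}$$
By (10), this is a combination of the columns of $F_t$ with smooth coefficients. Adding $\mu_t\langle\mathbf 1,u_t\rangle\mathbf 1$ defines $\theta_t$.

To apply the conditional covariance to a vector $a$, start from $(\langle u_t,u_t\rangle+\sigma_t^2)a+\eta u_t\langle u_t,a\rangle$. Then subtract (11), computed with $V$ replaced by $ak^\top+\eta u_ta^\top U/N$. The result is $s_t^2a$, where
$$s_t^2=\langle u_t,u_t\rangle+\sigma_t^2-k^\top K^{-1}k\ \ge\ \sigma_t^2,$$
plus a combination of the $u_r$ whose coefficients are linear in the $\langle u_{r'},a\rangle$ and smooth in $\hat M_t$. This defines $\Xi_t$. The eigenvalue bounds hold because the conditional covariance lies between that of the fresh noise and the unconditional one.

(b) Read $U,V,\Gamma$ as row vectors for one unit, and replace sample moments by expectations. Put $\Lambda=\Gamma K^{-1}$ and $\Omega=\mathbb E\Lambda^\top U$. Gaussian integration by parts gives
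$$\mathbb E[\Lambda_ru_s]=\mathbb E[\partial u_s/\partial\Gamma_{r+1}],\qquad 0\le r<t,\quad s\le t .$$
So (2) says $V=\Lambda K+\eta U\Omega$, which implies (10). Given the past, $\Gamma_{t+1}$ has mean $\Lambda k$ and variance $s_t^2$. The last term of (2) is $\eta U\,\mathbb E[\Lambda^\top u_t]$. The conditional mean is therefore again (11). ∎

### B.3. Proof of Theorem 1

The two laws agree on $(Y_0,X,W)$. Let $\ell_t$ be the log-likelihood ratio of their conditional laws for $Z_{t+1}$.

**Step 1: $Q_N$ is contiguous to $P^{\otimes N}$.** Suppose the likelihood ratio through time $t$ is tight under $Q_N$, which gives contiguity through time $t$. The matrix $\sqrt N(\hat M_t-M_t)$ is tight under $P^{\otimes N}$, hence also under $Q_N$.

When this matrix is bounded, Lemma 1 compares the two conditional laws as follows:

- Their mean vectors are a bounded Euclidean distance apart.
- All but boundedly many of their covariance eigenvalues have ratio $1+O(N^{-1/2})$.
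- The remaining ratios are bounded above and below.

Their conditional Kullback–Leibler divergence is therefore bounded. The conditional expectation of $(\ell_t)_+$ under $Q_N$ exceeds this divergence by at most $1$. So $e^{\ell_t}$ is tight under $Q_N$, which completes the induction.

**Step 2: Expansion.** Drop the index $t$, and let hats denote evaluation at $\hat M$. Put
$$z=\frac{Z_{t+1}-F\theta}{s},\qquad a=\frac{F^\top z}{\sqrt N},\qquad \omega=\frac{|z|^2-N}{\sqrt N},$$
$$d=\frac{\sqrt N(\hat\theta-\theta)}{s},\qquad \gamma=\sqrt N\Big(\frac{\hat s^2}{s^2}-1\Big).$$
Let $\Delta_N$ collect $\sqrt N(\hat M-M)$, $a$ and $\omega$ over all periods. Woodbury's identity and a second-order expansion give, uniformly for bounded $\Delta_N$,
$$\begin{aligned}\ell_t={}&\frac{\omega\gamma}{2}-\frac{\gamma^2}4+d^\top a-\frac12d^\top Md\\&+\frac12(a-Md)^\top(s^2I+\Xi M)^{-1}\Xi\,(a-Md)-\frac12\log\det(I+\Xi M/s^2)+o(1).\end{aligned}$$
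The determinant is bounded away from zero by Lemma 1(a). Also, $d$ and $\gamma$ are linear in $\Delta_N$ up to $o(1)$. Hence
$$\log\frac{dQ_N}{dP^{\otimes N}}=c_0+\mathfrak q(\Delta_N)+o_P(1),$$
where the constant $c_0$ and the homogeneous quadratic form $\mathfrak q$ depend only on the limit model.

Under $P^{\otimes N}$, the vector $\Delta_N$ is a normalized sum of centered i.i.d. vectors. So the log-likelihood ratio is tight under $P^{\otimes N}$, which gives the reverse contiguity.

**Step 3: Normality.** Let $\psi_N\rightsquigarrow\psi$. Under $P^{\otimes N}$, the normalized sum of $\psi_N-\mathbb E\psi_N$ and the vector $\Delta_N$ converge jointly to a centered Gaussian vector $(\Psi,\Delta)$.

Le Cam's third lemma (van der Vaart 1998, Theorem 6.6) says that the limit under a contiguous sequence is this law reweighted by the limiting likelihood ratio, here $e^{c_0+\mathfrak q(\Delta)}$. A centered Gaussian law reweighted in this way is again centered Gaussian. The limit depends only on $\psi$ and the limit model. ∎

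### B.4. Proof of Theorem 2

**Step 1: Parity.** We claim that $u_t$ depends on $\Gamma_r$ only for $r\equiv t$. This is clear for $t=0$. If it holds through time $t$, then $D_{ts}=0$ unless $s\equiv t+1$. By (2), it then holds for $u_{t+1}$.

Since $D_{t+1,t}=\eta b_{t+1}$, centering (2) proves (5). Also, $Z_{t+1}$ is independent of $W_t$. So the difference in means determines $\lambda_t$, and hence $Z_{t+1}$. In particular it determines $\Gamma_1=Z_1-\mathbb EZ_1$.

**Step 2: The regression.** Let $\mathcal P_t$ be generated by $(Y_0,X,W)$ and the $\Gamma_r$ with $r\le t$ and $r\equiv t$. It contains $S_s$ and $Z_s$ for all $s\le t$ with $s\equiv t$. By (5),
$$Z_{t+2}=\sum_{1\le r\le t,\ r\equiv t}c_r\Gamma_r+\sum_{s\le t-2,\ s\equiv t}\delta_{ts}e_s(S_s)+\phi_t(S_t)+\xi_{t+2}, \tag{12}$$
where $\phi_t=e_t+\mathbb EZ_{t+2}$. The residual $\xi_{t+2}$ is centered Gaussian and independent of $\mathcal P_t$.

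We show that the regressors in (12) are linearly independent. Suppose that, over the same index sets,
$$\sum_r a_r\Gamma_r+\sum_s d_se_s(S_s)+\chi(S_t)=0\quad\text{a.s.}$$
If $t=0$, this says $\chi=0$. Let $t\ge1$, and let $\mathcal E$ consist of $Y_0$, $X$, the treatments $W_0,\dots,W_{t-2}$, and the $\Gamma_r$ with $r\le t-2$ and $r\equiv t$. By Step 1, $\Gamma_t-Z_t$ is a function of $\mathcal E$. The relation therefore says that
$$a_t(Y_t-\lambda_{t-1}W_{t-1})+\chi(Y_t,W_t,X)$$
is a function of $\mathcal E$.

Given $\mathcal E$, the triple $(Y_t,W_{t-1},W_t)$ has a positive density on $\mathbb R\times\{0,1\}^2$. Switching $W_{t-1}$ with $Y_t$ fixed gives $a_t=0$. Then $\chi$ depends only on $X$.

For $t\ge2$, the relation now has the same form at time $t-2$, with $d_{t-2}e_{t-2}+\chi$ in place of $\chi$. So that function also depends only on $X$. Since $b_{t-2}\ne0$, this forces $d_{t-2}=0$. Continuing downward, all coefficients vanish, and then $\chi=0$.

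By induction on $t$, the population regression (12) determines $e_t$, $\delta_{ts}$ and $\xi_{t+2}$. Then (5) determines $\Gamma_{t+2}$.

**Step 3: Location and scale.** For $t\ge1$, the Gaussian variable $\xi_t$ is independent of $(Y_t-\xi_t,W_t,X)$. Integration by parts gives
$$B_t=\mathbb E\,\partial_ye_t(S_t)=\eta b_tb_{t+1}.$$
For $s\ne t$, equation (3) reads
$$K_{st}=m_sm_t+\frac{C_{st}}{\eta^2b_{s+1}b_{t+1}} .$$
These two identities give (6) and (7).

Divide row $t$ of (7) by $m_t$. Its coefficients become $\big(1/m_0,\ b_1^2\operatorname{Cov}(u_0,u_t)/m_t\big)$, so the system is nonsingular by (4). Positivity selects the roots. Equations (8) follow from the definition of $e_t$, from (3), and from taking expectations in (2).

These parameters determine state evolution through time $T$ under any treatment probabilities. Theorem 1 then gives $\tau_1,\dots,\tau_T$. ∎

### B.5. Proof of Theorem 3

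We work under $P^{\otimes N}$ until the last step. Write $\hat{\mathbb E}$ for the sample average. Write $\mathbb E$ for expectation over a new unit, with all estimators held fixed.

Call a statistic **linear** if it equals $\hat{\mathbb E}\psi_N+o_P(N^{-1/2})$, where $\mathbb E\psi_N=0$, $\psi_N\rightsquigarrow\psi$, and $\psi$ depends only on limiting objects.

Call a data-dependent function $\rho$ of a trajectory **admissible** if both of the following hold:

- $\mathbb E\rho^2+\hat{\mathbb E}\rho^2=o_P(N^{-1/2})$.
- For every deterministic $H_N\rightsquigarrow H$, the statistic $\mathbb E[H_N\rho]$ is linear and $(\hat{\mathbb E}-\mathbb E)[H_N\rho]=o_P(N^{-1/2})$.

The population variables $Z_t,\Gamma_t,\xi_t,e_t(S_t)$ converge pointwise and have a common linear bound. Cauchy–Schwarz and the weak law of large numbers therefore give these rules:

- Sums and convergent deterministic multiples of admissible functions are admissible.
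- A linear statistic times a population variable, a constant, a treatment, or an admissible function is admissible.
- If $\hat U-U$ and $\hat V-V$ are admissible, then $\hat{\mathbb E}[\hat U\hat V]-\mathbb E[UV]$ is linear.

By Taylor's theorem, smooth functions of estimators with linear errors also have linear errors.

**Lemma 2 (One regression).** Write (12) as $U=\beta^\top F+\phi(S_t)+\xi$, where $F$ now denotes its finite list of regressors. Suppose that $\hat U-U$ and $\hat F-F$ are admissible, and that $\hat F$ is a $\mathcal P_t$-measurable function of a trajectory. Let $(\hat\beta,\hat\phi)$ be the least squares fit of $\hat U$ on $\hat F$ and $\mathcal S$. Then $\hat\beta-\beta$ is linear, $(\hat\phi-\phi)(S_t)$ is admissible, and $\sup_{|y|\le R}|\hat\phi-\phi|=o_P(1)$.

*Proof.* **Norms.** Consider the map
$$(a,\chi)\mapsto\big(a^\top F+\chi(S_t)\big)\sqrt{p_N}$$
from $\mathbb R^{\dim F}\oplus\mathcal H$ to $L^2$. By (9) and uniform convergence of $p_N$, it converges in operator norm. Its limit is bounded below on $\mathcal H$, and it is injective by §B.4. Since the first summand is finite-dimensional, the limit is bounded below on the whole space. So for large $N$ the norm of $(a,\chi)$ is uniformly equivalent to the $L^2(P)$ norm $\|a^\top F+\chi(S_t)\|_P$.

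Let $\mathcal V$ be the space of these functions with $\chi\in\mathcal S$, and let $q$ be the vector of elements of an orthonormal basis. Then $|q|^2\le C(J+|y|^2)$, so
$$\mathbb E\|\hat{\mathbb E}qq^\top-I\|_{\mathrm F}^2\le CJ^2/N\to0 .$$
Sample and population norms on $\mathcal V$ therefore agree up to a factor $1+o_P(1)$.

With probability tending to one, every sampled trajectory has $|y|^2\le J$. By (9), the other trajectories contribute an exponentially small amount to $\mathbb E[H_Nq]$. A variance bound thus gives, for deterministic $H_N$ bounded in $L^2(P)$,
$$\sup_{h\in\mathcal V,\ \|h\|_P\le1}\big|(\hat{\mathbb E}-\mathbb E)[H_Nh]\big|=O_P\big(\sqrt{J/N}\big)=O_P(N^{-1/3}). \tag{13}$$

**Normal equations.** Let $\phi_J\in\mathcal S$ interpolate $\phi$. Then $\sup|\phi-\phi_J|\le CJ^{-2}=o(N^{-1/2})$. Put
$$d=\hat\beta-\beta,\qquad \zeta=d^\top F+(\hat\phi-\phi_J)(S_t)\in\mathcal V,$$
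$$\rho=(\hat U-U)-\beta^\top(\hat F-F)+(\phi-\phi_J)(S_t).$$
The function $\rho$ is admissible. The regression residual is $\xi+\rho-\zeta-d^\top(\hat F-F)$. For every $h=a^\top F+\chi(S_t)\in\mathcal V$, this residual is orthogonal in the sample to $h+a^\top(\hat F-F)$.

Since $\xi$ is independent of $\mathcal P_t$, we have $\mathbb E[\xi(\hat F-F)]=0$. Admissibility then gives $\hat{\mathbb E}[\xi(\hat F-F)]=o_P(N^{-1/2})$. Using $|a|\le C\|h\|_P$, $|d|\le C\|\zeta\|_P$ and Cauchy–Schwarz, we obtain, uniformly in $h\in\mathcal V$,
$$\hat{\mathbb E}[h\zeta]=\hat{\mathbb E}[h(\xi+\rho)]+\|h\|_P\big\{o_P(N^{-1/2})+o_P(N^{-1/4})\|\zeta\|_P\big\}. \tag{14}$$

Take $h=\zeta$ and apply (13) with $H_N=\xi$. This gives $\|\zeta\|_P=o_P(N^{-1/4})$, which proves the first condition of admissibility. It also bounds $\sup_{|y|\le R}|\hat\phi-\phi_J|$ by $C\sqrt J\|\zeta\|_P=o_P(1)$. By (13) again,
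$$(\hat{\mathbb E}-\mathbb E)\big[H_N(\hat\phi-\phi)(S_t)\big]=o_P(N^{-1/2}).$$

**Linearity.** Let $f_N$ be linear functionals on $\mathbb R^{\dim F}\oplus\mathcal H$ that converge in norm. Let $h_N\in\mathcal V$ represent $f_N$ on $\mathcal V$. The maps above converge in norm, and $\mathcal S$ approximates every element of $\mathcal H$. Hence $h_N\rightsquigarrow h$, the representer in the limit model. By (13) and (14),
$$f_N(d,\hat\phi-\phi_J)=\mathbb E[h_N\zeta]=\hat{\mathbb E}[h_N\xi]+\hat{\mathbb E}[h_N\rho]+o_P(N^{-1/2}).$$
The second term is linear because $\rho$ is admissible. For the first, $h_N\xi$ is centered, and $h_N\xi\sqrt{p_N}$ converges locally in measure. Its squared norm $\mathbb Eh_N^2\,\mathbb E\xi^2$ converges to that of its limit, so it converges in $L^2$. The first term is therefore linear too.

It remains to take for $f_N$ the coordinates of $a$, and the functionals $\mathbb E[H_N\chi(S_t)]$. ∎

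**Lemma 3 (Smoothness of state evolution).** Fix any treatment probabilities, and define state evolution by Lemma 1(b). Perturb $\vartheta$ by $\delta$, where $\|\delta\|$ and the suprema on $[-R,R]$ of its function components are small. Then each entry of $M_t$ changes by $f_N(\delta)+O(\|\delta\|^2)$. The $f_N$ are linear functionals that converge in norm. The same holds for $\theta_t$, $s_t$ and $\mathbb EY_{t+1}$.

*Proof.* We use induction on $t$. Each entry of $M_t$ is an integral over trajectories of a product of two features times the trajectory density. At a fixed trajectory, the integrand is a smooth function of the finite list
$$p_0(y_0,x),\qquad \big(g_r(y_r,w_r,x)\big)_{r\le t},\qquad(\lambda_r,\theta_r,s_r)_{r<t}.$$
The perturbed $g_r$ have a common linear bound. The argument for (9) therefore bounds the first two derivatives of the integrand in this list by $Ce^{-c|y|^2}$, along the whole segment between the two lists.

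Apply Taylor's formula under the integral. By the induction hypothesis and equivalence of norms on $\mathcal H$, the remainder is $O(\|\delta\|^2)$. The first-order terms are bounded functionals, and they converge in norm by dominated convergence. Finally, $\theta_t$, $s_t$ and $\mathbb EY_{t+1}$ are smooth functions of $M_t$ and the scalar parameters. ∎

**Linearity of $\hat\tau_t$.** The errors $\hat\lambda_t-\lambda_t$ are linear, so $\hat Z_t-Z_t$ and $\hat\Gamma_1-\Gamma_1$ are admissible. The estimated regressors in (12) use only treatments, covariates and outcomes of the same parity through time $t$, so they are $\mathcal P_t$-measurable. Lemma 2 and induction show that all errors in $\hat e_t(S_t)$, $\hat\xi_t$ and $\hat\Gamma_t$ are admissible.

All moments in (6)–(8) therefore have linear errors. By Assumption 3, the solution of these equations is a smooth function of the moments near their true values. So the scalar parameters have linear errors, and $(\hat g_t-g_t)(S_t)$ is admissible.

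A norm-convergent sequence of functionals on $\mathcal H$ has the form $\chi\mapsto\mathbb E[H_N\chi(S_t)]$ with $H_N\rightsquigarrow H$. Applied to $\hat g_t-g_t$, it therefore gives a linear statistic.

For the initial density, let $\Pi$ be the Lebesgue projection onto piecewise affine functions. Then $\|\hat p_0-p_0\|^2=O_P(J/N)$, and the supremum error is $o_P(1)$. For $f_N\to f$ in $L^2$,
$$\sum_x\int f_N(\hat p_0-p_0)\,dy=(\hat{\mathbb E}-\mathbb E)\Pi f_N+O(J^{-2}),$$
which is linear.

Thus $\|\hat\vartheta-\vartheta\|^2=o_P(N^{-1/2})$. Lemma 3, applied with all treatments equal to $1$ and to $0$, shows that $\hat\tau_t-\tau_t$ is linear.

**Transfer to the panel.** By contiguity, the same expansion holds under $Q_N$. Step 3 of §B.3 then gives
$$\sqrt N(\hat\tau_t-\tau_t)\Rightarrow\mathcal N(0,v_t). \tag{15}$$
This holds along every convergent sequence of models, and $v_t$ depends only on the limit.

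**Optimality.** Replace $\lambda_{t-1}$ by $\lambda_{t-1}+a/\sqrt N$. This changes $\tau_t$ by exactly $a/\sqrt N$. By Lemma 3, a unit's conditional means change by $O(a/\sqrt N)(1+|y|)$, and its conditional variances by $O(a/\sqrt N)$. The two product laws therefore have Kullback–Leibler divergence $O(a^2)$.

For small $a>0$, Pinsker's inequality bounds their total variation distance by $1/2$. So no estimator has error $o_P(N^{-1/2})$ under both product laws. By Theorem 1, the same holds for the panel laws. In view of (15), this also proves $v_t>0$.

**Coverage.** The projected model $\tilde\vartheta$ converges to the truth in probability. Every subsequence has a further subsequence along which it converges almost surely. Along that subsequence, (15) applies to the simulated experiments, conditionally on the data. Hence $\sqrt N\hat c$ converges in probability to the $1-\alpha$ quantile of $|\mathcal N(0,v_t)|$. Together with (15) for the true model, this proves the claims about length and coverage. ∎

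### B.6. Proof of Theorem 4

When $\eta=0$, equation (2) becomes $Z_{t+1}=\mu_tm_t+\Gamma_{t+1}$. So $Z$ is Gaussian and independent of $(Y_0,X,W)$.

Choose $w\in\{0,1\}$ with the larger value of $\mathbb Eg_0(Y_0,w,X)^2$, and fix a covariate value $x$. Under universal assignment to $w$, the outcome $Y_1$ is independent of $X$ and has a Gaussian density $\varphi^*$. By (3), its variance is strictly larger than the experimental value $K_{00}$.

For $\chi\in C_c^\infty(-R,R)$, put $\tilde\chi(S_1)=\chi(Y_1)1\{W_1=w,X=x\}$. We claim that some $\chi$ satisfies
$$\mathbb E\tilde\chi=0,\qquad \mathbb E[\tilde\chi u_t]=0\ \text{ for all } t\ne1,\qquad \int\chi\varphi^*\ne0 . \tag{16}$$

Suppose not. Then, on $(-R,R)$, the density $\varphi^*$ is a linear combination of the finitely many functions representing the constraints. Conditioning on $W_0$ shows that each of these has the form
$$\sum_{w_0\in\{0,1\}}H_{w_0}(y)\exp\Big(-\frac{(y-\mu_0m_0-\lambda_0w_0)^2}{2K_{00}}\Big).$$
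Here $H_{w_0}$ is either constant or a finite mixture of Gaussian smoothings of $g_t$, evaluated at affine functions of $y$. In both cases it is real analytic with at most linear growth. The identity therefore extends to all real $y$. This is impossible, because $\varphi^*$ has variance larger than $K_{00}$. So (16) has a solution.

Replace $g_1$ by $g_1+a\tilde\chi$ for small $a\ne0$. Adjust $\sigma_1^2$ so that $\mathbb Eu_1^2+\sigma_1^2$ is unchanged. By (16) and induction over time, every $m_t$ and $K_{st}$ is unchanged, and hence so is $P$. But $\tau_2$ changes by
$$\pm\,a\,\mu_1\,P(X=x)\int\chi\varphi^*\ \ne\ 0 .$$

By Theorem 1, both panel laws are mutually contiguous with the same $P^{\otimes N}$. An estimator that converges in probability to a constant under one of them converges to that constant under the other. It cannot be consistent under both. ∎
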